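\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\Law}{\mathscr L}
\newcommand{\Pt}{\mathscr P_\theta}
\newcommand{\Sp}{\mathscr S}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Monotone Distribution Dependent SDEs\\ by a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Distribution dependent SDEs (DDSDEs) with continuous monotone drift and Lipschitz
noise coefficient are strongly and weakly well posed in the Wasserstein space of
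any order $\theta\ge1$. We give a short proof of this theorem of F.-Y. Wang,
including its moment and stability estimates. When the stochastic integral is
frozen together with the distribution, what remains is an ordinary differential
equation, and one maximal inequality shows that the resulting map is a contraction
for every $\theta$. The proof uses neither an existence theorem for SDEs nor the
Yamada--Watanabe principle.
\end{abstract}

\section{Introduction}

The distribution of an It\^o diffusion solves a linear Fokker--Planck equation. To
represent nonlinear equations in the same way, such as the homogeneous Landau
equation with Maxwell molecules, one lets the coefficients depend on the
distribution of the solution; see \cite{Sz,W18}. This leads to the DDSDE
\begin{equation}\label{E}
\dd X_t=b_t(X_t,\Law_{X_t})\,\dd t+\sigma_t(X_t,\Law_{X_t})\,\dd W_t .
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion on a complete filtered probability
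space $(\Omega,\{\F_t\}_{t\ge0},\PP)$, $\Law_\xi$ is the law of $\xi$, and
\[
b:[0,\infty)\times\R^d\times\Pt\to\R^d,\qquad
\sigma:[0,\infty)\times\R^d\times\Pt\to\R^d\otimes\R^d
\]
are Borel maps. The exponent $\theta\in[1,\infty)$ is fixed, and $\Pt$ consists of
the probability measures on $\R^d$ with finite $\theta$-th moment. Writing
$\|\cdot\|_p$ for the $L^p$-norm of a random variable, we equip $\Pt$ with the
Wasserstein distance
\[
\W_\theta(\mu,\nu):=\inf\big\{\|\xi-\eta\|_\theta:\ \Law_\xi=\mu,\ \Law_\eta=\nu\big\},
\]
the infimum being taken over all couplings.

\begin{defn}\label{D}
(1) A \emph{solution} of \eqref{E} from time $s\ge0$ is a continuous adapted
process $(X_t)_{t\ge s}$ for which $\E|X_t|^\theta$ is locally bounded in $t$ and,
almost surely, $|b_t(X_t,\Law_{X_t})|+\|\sigma_t(X_t,\Law_{X_t})\|_{HS}^2$ is
locally integrable and \eqref{E} holds in integral form. \emph{Strong existence
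and uniqueness} in $\Pt$ means that every $\F_s$-measurable $X_s\in L^\theta$ is
the initial value of exactly one solution.

(2) A \emph{weak solution} is a solution on some filtered probability space with
some Brownian motion. \emph{Weak existence and uniqueness} in $\Pt$ means that
every $\mu\in\Pt$ is the law of $X_s$ for a weak solution, and determines the law
of $(X_t)_{t\ge s}$. In this case we set $P_{s,t}^*\mu:=\Law_{X_t}$.
\end{defn}

Wang \cite[Theorem 2.1]{W18} proved both properties, with moment and stability
estimates, when $\sigma$ is Lipschitz and $b$ is continuous and monotone, of
arbitrary growth in $x$. His proof iterates classical SDEs in which the
distribution is frozen. The shortest version known to us is that of Huang, Ren and
Wang \cite[\S3.2]{HRW}, who replace the iteration by a contraction on flows of
measures; see also \cite{DST,W21}. That argument rests on two substantial theorems.
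The first is the well-posedness of the frozen SDE, whose drift is only continuous.
This requires either weak existence and the Yamada--Watanabe principle \cite{YW},
as in \cite{W18}, or the convergence of a stopped Euler scheme
\cite[Theorem 3.1.1]{PrR}. The second is the Yamada--Watanabe principle again, for
weak uniqueness. Estimates uniform in time are then proved separately. Extensions
to more general coefficients, such as \cite{HHL,LL}, also go through weak solutions
and a Yamada--Watanabe theorem.

We avoid both theorems by freezing more. Given a process $Y$, we solve
\begin{equation}\label{Phi}
X_t=\xi+\int_s^t b_r(X_r,\Law_{Y_r})\,\dd r+\int_s^t\sigma_r(Y_r,\Law_{Y_r})\,\dd W_r .
\end{equation}
The unknown $X$ does not enter the stochastic integral, so for each $\omega$ this
is an ODE. A single inequality, Lemma \ref{L2}, shows that $Y\mapsto X$ is a
contraction, and also gives the moment bounds and the continuity in the initial
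value. It does not distinguish $\theta<2$ from $\theta\ge2$, and time is not
subdivided. Weak uniqueness is read off from the iterates. Apart from It\^o
calculus and Banach's fixed point theorem, we use only Carath\'eodory's theorem
for ODEs and the Burkholder--Davis--Gundy (BDG) inequality.

The ingredients have a history. Solving a deterministic problem path by path and
then iterating in the noise is a classical device for monotone and multivalued
SDEs without distribution dependence \cite{Ce,PR}, and \cite{PR} contains maximal
inequalities of the same kind as Lemma \ref{L2}. DDSDEs with additive noise are
treated pathwise in \cite{CDFM} and, for monotone drifts among others, in
\cite{GHM}. Exponentially weighted norms go back to Bielecki \cite{Bi}, and step
(d) of our proof is the computation of \cite{W18}. What is added here is the
observation that the noise and the distribution can be frozen at once, in a norm
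that works for all $\theta\ge1$. As a by-product, well-posedness no longer requires
$\sigma$ to be distribution free when $\theta<2$. For L\'evy noise, such a result
was obtained in \cite{BLW} by way of the frozen SDE.

In Section 2 we state and prove the theorem. Section 3, which is not used in the
proof, compares Definition \ref{D} with the definition in \cite{W18} and shows
where the restriction on $\sigma$ is needed.

\section{Existence, uniqueness and stability}

We assume that the following conditions hold for some locally integrable
$K:[0,\infty)\to[0,\infty)$ and all $t\ge0$, $x,y\in\R^d$, $\mu,\nu\in\Pt$.
\begin{enumerate}
\item[$(H1)$] (Continuity) The map $b_t(\cdot,\mu)$ is continuous, and
\[
\|\sigma_t(x,\mu)-\sigma_t(y,\nu)\|_{HS}^2\le K(t)\big\{|x-y|^2+\W_\theta(\mu,\nu)^2\big\}.
\]
\item[$(H2)$] (Monotonicity)
\[
2\la b_t(x,\mu)-b_t(y,\nu),x-y\ra\le K(t)\big\{|x-y|^2+\W_\theta(\mu,\nu)|x-y|\big\}.
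\]
\item[$(H3)$] (Local bounds) The drift $b$ maps bounded sets to bounded sets, and
$t\mapsto\|\sigma_t(0,\delta_0)\|_{HS}^2$ is locally integrable.
\end{enumerate}
The setting of \cite{W18} is the case where $K$ is continuous and increasing. The
growth condition on $b_t(0,\mu)$ imposed there is not needed. The condition on
$\sigma_t(0,\delta_0)$ is used tacitly in \cite{W18}, and by $(H1)$ there is no
solution from time $0$ without it.

\subsection{Main result}

\begin{thm}\label{T}
Let $\theta\in[1,\infty)$ and assume $(H1)$--$(H3)$.
\begin{enumerate}
\item[$(1)$] Strong and weak existence and uniqueness hold for \eqref{E} in $\Pt$.
If $X$ is a solution from time $s$ and $\E|X_s|^p<\infty$ for some $p\ge\theta$, then
\begin{equation}\label{mom}
\E\sup_{t\in[s,T]}|X_t|^p<\infty,\qquad T\ge s.
\end{equation}
\item[$(2)$] For every $T>0$ there is a constant $C(T)$ such that any two solutions
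$X,\tilde X$ from time $s\le T$ satisfy
\begin{equation}\label{lip}
\E\sup_{t\in[s,T]}|X_t-\tilde X_t|^\theta\le C(T)\,\E|X_s-\tilde X_s|^\theta .
\end{equation}
In particular, $\PP(\sup_{t\in[s,T]}|X_t-\tilde X_t|\ge\varepsilon)\to0$ for every
$\varepsilon>0$ as $\E|X_s-\tilde X_s|^\theta\to0$.
\item[$(3)$] Suppose that $\theta\ge2$ or that $\sigma_t(x,\mu)$ does not depend on
$\mu$. Let $\psi:=2\theta(\theta+1)K$, which is increasing if $K$ is. Then for
$t\ge s\ge0$, any two solutions $X,\tilde X$ from time $s$, and $\mu,\nu\in\Pt$,
\begin{align}
\E|X_t-\tilde X_t|^\theta&\le\e^{\int_s^t\psi(r)\dd r}\,\E|X_s-\tilde X_s|^\theta,\label{st}\\
\W_\theta(P_{s,t}^*\mu,P_{s,t}^*\nu)^\theta&\le\e^{\int_s^t\psi(r)\dd r}\,\W_\theta(\mu,\nu)^\theta.\label{stW}
\end{align}
\end{enumerate}
\end{thm}

This contains \cite[Theorem 2.1]{W18}. There the right side of \eqref{stW} is
printed with $\W_2$, although the proof concerns $\W_\theta$. The printed form
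follows from \eqref{stW} if $\theta\le2$, and fails at $t=s$ if $\theta>2$.

\subsection{A pathwise equation and a maximal inequality}

Fix $0\le s<T$, and let $\mathscr C:=C([s,T];\R^d)$ with the uniform norm.
Carath\'eodory's theorem \cite[Chapter 2, \S1]{CL} says the following. If
$g:[s,T]\times\R^d\to\R^d$ is Borel, bounded on bounded sets and continuous in the
space variable, then $y_t=\int_s^tg_r(y_r)\,\dd r$ has a solution which either is
defined on $[s,T]$, or is defined and unbounded on some $[s,\tau)$ with $\tau\le T$.

\begin{lem}\label{L1}
Let $f:[s,T]\times\R^d\to\R^d$ be Borel, bounded on bounded sets and continuous in
the space variable, with $2\la f_t(x)-f_t(y),x-y\ra\le K(t)|x-y|^2$. For every
$m\in\mathscr C$ the equation
\[
x_t=m_t+\int_s^tf_r(x_r)\,\dd r,\qquad t\in[s,T],
\]
has a unique solution $x=\Gamma(m)\in\mathscr C$. The map
$\Gamma:\mathscr C\to\mathscr C$ is continuous, and $\Gamma(m)_t$ depends only on
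$m|_{[s,t]}$.
\end{lem}

\begin{proof}
Let $y$ be given by Carath\'eodory's theorem for $g_t(y):=f_t(y+m_t)$. For any
absolutely continuous $z$ with $z_s=0$, monotonicity gives
\[
\frac{\dd}{\dd t}|y_t-z_t|\le K(t)|y_t-z_t|+|f_t(z_t+m_t)-z_t'|\quad\text{a.e.}
\]
Hence, with $C:=\exp\int_s^TK(r)\,\dd r$,
\[
|y_t-z_t|\le C\int_s^t|f_r(z_r+m_r)-z_r'|\,\dd r .
\]
Taking $z=0$ shows that $y$ is bounded, so $x:=y+m$ is a solution on $[s,T]$. If
$\tilde x$ is any solution with input $\tilde m$, taking $z=\tilde x-\tilde m$ gives
\[
|x_t-\tilde x_t|\le|m_t-\tilde m_t|+C\int_s^t|f_r(\tilde x_r+m_r-\tilde m_r)-f_r(\tilde x_r)|\,\dd r .
\]
The right side vanishes if $m=\tilde m$ on $[s,t]$. By dominated convergence, it
tends to $0$ uniformly in $t$ as $m\to\tilde m$. This proves the remaining
assertions.
\end{proof}

For a continuous process $Z$, write $Z_t^*:=\sup_{r\in[s,t]}|Z_r|$. Let $p\ge1$.
The BDG inequality with exponent $p/2$ \cite[Chapter IV, \S4]{RY} provides a
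constant $c_p$ such that
\[
\big\|(M_t^*)^{1/2}\big\|_p\le c_p\big\|\la M\ra_t^{1/4}\big\|_p
\]
for every real continuous local martingale $M$ with $M_s=0$. Choose
$\lambda=\lambda(p)$ so large that
$\sqrt2\,(\lambda^{-1/2}+c_p\lambda^{-1/4})\le\frac15$. Given an integrable function
$k\ge0$ on $[s,T]$, define
\[
N_p(Z):=\sup_{t\in[s,T]}\e^{-\lambda A_t}\|Z_t^*\|_p,\qquad A_t:=\int_s^tk(r)\,\dd r .
\]
This norm is equivalent to $\|Z_T^*\|_p$.

\begin{lem}\label{L2}
Let $\dd Z_t=\beta_t\,\dd t+\alpha_t\,\dd W_t$ be an It\^o process in $\R^d$, driven
by a Brownian motion of any finite dimension. If
\begin{equation}\label{hyp}
\max\big\{2\la Z_t,\beta_t\ra,\ \|\alpha_t\|_{HS}^2\big\}\le k(t)\big(|Z_t|+H_t\big)^2,
\qquad t\in[s,T],
\end{equation}
for a continuous process $H\ge0$, then
\[
N_p(Z)\le2\|Z_s\|_p+\tfrac14N_p(H).
\]
\end{lem}

\begin{proof}
Suppose that the right side is finite. Condition \eqref{hyp} is preserved if $Z$ is
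stopped when $|Z_t-Z_s|$ reaches $n$. So, by monotone convergence, we may assume
that $N_p(Z)<\infty$. Let $G:=Z^*+H^*$. By It\^o's formula and \eqref{hyp},
\[
|Z_t|^2\le|Z_s|^2+2\int_s^tk(r)G_r^2\,\dd r+M_t,\qquad
\la M\ra_t\le4\int_s^tk(r)G_r^4\,\dd r,
\]
where $M_t:=2\int_s^t\la Z_r,\alpha_r\dd W_r\ra$. Taking suprema and square roots,
and using the BDG inequality, we get
\[
\|Z_t^*\|_p\le\|Z_s\|_p+\sqrt2\,(J_2+c_pJ_4),\qquad
J_q:=\bigg\|\Big(\int_s^tk(r)G_r^q\,\dd r\Big)^{1/q}\bigg\|_p .
\]
Since $G$ is increasing, $G_r^q\le G_t^{q-1}G_r$ for $r\le t$. The inequalities of
H\"older and Minkowski, and the bound $\|G_r\|_p\le\e^{\lambda A_r}N_p(G)$, give
\[
J_q\le\|G_t\|_p^{1-1/q}\Big(\int_s^tk(r)\|G_r\|_p\,\dd r\Big)^{1/q}
\le\lambda^{-1/q}\,\e^{\lambda A_t}N_p(G).
\]
By the choice of $\lambda$, we conclude that
$N_p(Z)\le\|Z_s\|_p+\frac15\{N_p(Z)+N_p(H)\}$, which implies the assertion.
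\end{proof}

\subsection{Proof of Theorem \ref{T}}

It suffices to work on an arbitrary interval $[s,T]$, since uniqueness makes the
solutions for different $T$ consistent. We apply Lemma \ref{L2} with
\[
k(t):=2\big\{K(t)+|b_t(0,\delta_0)|+\|\sigma_t(0,\delta_0)\|_{HS}^2\big\}.
\]
Taking $(y,\nu)=(0,\delta_0)$ in $(H1)$ and $(H2)$, we obtain
\begin{equation}\label{gr}
\max\big\{2\la x,b_t(x,\mu)\ra,\ \|\sigma_t(x,\mu)\|_{HS}^2\big\}
\le k(t)\big(1+|x|+\W_\theta(\mu,\delta_0)\big)^2 .
\end{equation}

\medskip\noindent
(a) \emph{Moments.} By \eqref{gr}, any solution $X$ satisfies \eqref{hyp} with the
constant $H:=1+\sup_{t\in[s,T]}\|X_t\|_\theta$. So Lemma \ref{L2} gives \eqref{mom}.

\medskip\noindent
(b) \emph{The contraction.} Let $\Sp$ be the Banach space of continuous adapted
processes $Y$ on $[s,T]$ with $N_\theta(Y)<\infty$, and let $\xi\in L^\theta$ be
$\F_s$-measurable. For $Y\in\Sp$, the curve $t\mapsto\Law_{Y_t}$ is continuous in
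$\Pt$. Hence Lemma \ref{L1} applies, path by path, to
\[
f_t(x):=b_t(x,\Law_{Y_t}),\qquad m_t:=\xi+\int_s^t\sigma_r(Y_r,\Law_{Y_r})\,\dd W_r .
\]
It shows that \eqref{Phi} has a unique solution $\Phi_\xi Y:=\Gamma(m)$, which is
continuous and adapted. By \eqref{gr}, this process satisfies \eqref{hyp} with
$H_t:=1+|Y_t|+\|Y_t\|_\theta$, so $\Phi_\xi Y\in\Sp$.

Let $(\tilde\xi,\tilde Y)$ be a second such pair. By $(H1)$ and $(H2)$, the
difference $\Phi_\xi Y-\Phi_{\tilde\xi}\tilde Y$ satisfies \eqref{hyp} with
$H_t:=|Y_t-\tilde Y_t|+\|Y_t-\tilde Y_t\|_\theta$. Since
$N_\theta(H)\le2N_\theta(Y-\tilde Y)$, Lemma \ref{L2} yields
\begin{equation}\label{con}
N_\theta\big(\Phi_\xi Y-\Phi_{\tilde\xi}\tilde Y\big)
\le2\|\xi-\tilde\xi\|_\theta+\tfrac12N_\theta(Y-\tilde Y).
\end{equation}
Thus $\Phi_\xi$ has exactly one fixed point in $\Sp$. By (a) every solution lies in
$\Sp$, so the solutions with $X_s=\xi$ are precisely the fixed points of $\Phi_\xi$.
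This proves strong existence and uniqueness. Weak existence follows by taking a
space that carries a random variable with the prescribed law and an independent
Brownian motion. For two solutions, \eqref{con} gives
$N_\theta(X-\tilde X)\le4\|X_s-\tilde X_s\|_\theta$, which proves \eqref{lip}.

\medskip\noindent
(c) \emph{Weak uniqueness.} Let $X$ be a weak solution driven by $W$, and put
$B:=(W_t-W_s)_{t\in[s,T]}$. By (b), $X$ is the limit in $\Sp$ of the iterates
$Y^0\equiv X_s$, $Y^{n+1}:=\Phi_{X_s}Y^n$. So it is enough to show that
$\Law_{X_s}$ determines the law of $(Y^n,B)$ for every $n$.

For $n=0$ this holds because $X_s$ and $B$ are independent. Next, the law of
$(Y^n,B)$ determines $\mu_t:=\Law_{Y_t^n}$, and with it the map $\Gamma$ in (b). It
also determines the law of $(m,B)$. Indeed, with $h:=(T-s)/\ell$ and $t_j:=s+jh$,
the process $m$ is the uniform limit in probability, as $\ell\to\infty$, of
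\[
Y_s^n+\sum_{j=1}^{\ell-1}\Big(\frac1h\int_{t_{j-1}}^{t_j}\sigma_r(Y_r^n,\mu_r)\,\dd r\Big)
\big(B_{t\wedge t_{j+1}}-B_{t\wedge t_j}\big),
\]
because the delayed averages of a function in $L^2([s,T])$ converge to it in $L^2$.
Hence the law of $(Y^{n+1},B)=(\Gamma(m),B)$ is determined as well.

\medskip\noindent
(d) \emph{Assertion $(3)$.} Let $Z:=X-\tilde X$, $w_t:=\|Z_t\|_\theta$ and
$R_t:=(\varepsilon+|Z_t|^2)^{1/2}$ with $\varepsilon>0$. The Hessian of
$(\varepsilon+|z|^2)^{\theta/2}$ is at most
$\theta^2(\varepsilon+|z|^2)^{\theta/2-1}I$. So It\^o's formula, $(H1)$, $(H2)$ and
the assumption in (3) give, for a local martingale $M$,
\begin{align*}
\dd R_t^\theta&\le\dd M_t+\frac\theta2K(t)R_t^{\theta-2}
\big\{(1+\theta)R_t^2+R_tw_t+\theta1_{\{\theta\ge2\}}w_t^2\big\}\,\dd t\\
&\le\dd M_t+\theta(\theta+1)K(t)\big\{R_t^\theta+w_t^\theta\big\}\,\dd t .
\end{align*}
Here we used $R^{\theta-j}w^j\le R^\theta+w^\theta$ for $0\le j\le\theta$. Since
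$Z\in\Sp$, we may localize, take expectations and let $\varepsilon\to0$ to obtain
\[
w_t^\theta\le w_s^\theta+\int_s^t\psi(r)\,w_r^\theta\,\dd r .
\]
Gronwall's lemma gives \eqref{st}. Choosing $(X_s,\tilde X_s)$ to be an optimal
coupling of $\mu$ and $\nu$, independent of the Brownian motion, gives
\eqref{stW}. \qed

\section{Remarks on the definition and the assumptions}

The definition of a solution in \cite{W18} differs from Definition \ref{D} in two
respects. The first two remarks show that nothing is lost in either.

\paragraph{Remark 3.1.} In \cite{W18}, uniqueness is stated among solutions with
$\E|X_t|^\theta<\infty$ for each $t$, and local boundedness is taken for granted
when Gronwall's lemma is applied. It is in fact automatic. Let $X$ be such a
solution and $\mu_t:=\Law_{X_t}$. Since
$\int_s^T\|\sigma_t(X_t,\mu_t)\|_{HS}^2\,\dd t<\infty$ a.s., $(H1)$ shows that
$\tilde k(t):=4K(t)+4\|\sigma_t(0,\mu_t)\|_{HS}^2$ is integrable on $[s,T]$. On a
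product space take an independent copy $(X',W')$ of $(X,W)$, and let
\[
\tau:=T\wedge\inf\{t\ge s:\ |X_t'-X_s'|\ge n\},
\]
with $n$ so large that $\PP(\tau=T)>0$. The process
$Z_t:=X_{t\wedge\tau}-X'_{t\wedge\tau}$ is driven by $(W,W')$. By $(H1)$ and $(H2)$
with $\mu=\nu=\mu_t$, it satisfies \eqref{hyp} with $\tilde k$ in place of $k$ and
$H:=1+n+|X_s'|$. Lemma \ref{L2} then gives $X_\tau^*\le Z_T^*+H\in L^\theta$. As
$\tau$ is independent of $X$,
\[
\PP(\tau=T)\,\E(X_T^*)^\theta\le\E(X_\tau^*)^\theta<\infty .
\]

\paragraph{Remark 3.2.} With $\mu_t:=\Law_{X_t}$, the definition in \cite{W18} also
asks that
\begin{equation}\label{int}
\E\int_s^T\big\{|b_t(X_t,\mu_t)|+\|\sigma_t(X_t,\mu_t)\|_{HS}^2\big\}\,\dd t<\infty .
\end{equation}
Our solution has this property whenever $X_s\in L^2$, and so always when
$\theta\ge2$. For $\sigma$, this follows from \eqref{gr} and \eqref{mom}. For $b$,
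we use a standard argument for monotone operators (cf.\ \cite{Ce}). By $(H2)$ and
$(H3)$ there is a constant $C$ such that
\[
\la b_t(x,\mu_t),x-v\ra\le C(1+K(t))(1+|x|^2),\qquad|v|\le1,\ t\in[s,T].
\]
The supremum of the left side over $v$ is $\la b_t(x,\mu_t),x\ra+|b_t(x,\mu_t)|$.
So It\^o's formula for $|X_t|^2$ gives, after localization,
\begin{align*}
2\,\E\int_s^T|b_t(X_t,\mu_t)|\,\dd t\le\E|X_s|^2
&+2C\int_s^T(1+K(t))(1+\E|X_t|^2)\,\dd t\\
&+\E\int_s^T\|\sigma_t(X_t,\mu_t)\|_{HS}^2\,\dd t<\infty .
\end{align*}
Without a second moment, \eqref{int} cannot be required. For $\theta<2$, $d=1$ and
$X_0\in L^\theta\setminus L^2$, the only solution of $\dd X_t=X_t\,\dd W_t$ is
$X_0\e^{W_t-t/2}$, and it violates \eqref{int}. In this range the integrability in
\cite{W18} must therefore be read almost surely, as it is in \cite{W21}.

\paragraph{Remark 3.3.} The restriction on $\sigma$ for $\theta<2$, which
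\cite{W18} imposes on the whole theorem, cannot be removed from assertion (3). Let
$d=1$, $b=0$ and $\sigma(x,\mu)=\int z\,\mu(\dd z)$. Let $\xi$ be $\F_0$-measurable
and uniform on $\{0,1\}$. Then $X_t=\xi+W_t/2$ and $\tilde X_t=0$ are solutions, and
by Jensen's inequality
\[
\W_\theta(\Law_{X_t},\Law_{\tilde X_t})^\theta=\E|X_t-\tilde X_t|^\theta
\ge\tfrac12+\tfrac12\E|W_t/2|^\theta=\tfrac12\big(1+c\,t^{\theta/2}\big)
\]
for some $c>0$. If $\theta<2$, letting $t\to0$ shows that neither \eqref{st} nor
\eqref{stW} holds with a locally bounded $\psi$.

\end{document}
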